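# The positive energy condition for arbitrary highest weights and arbitrary generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marquis and Neeb characterised the positive energy highest weight representations of locally finite split simple Lie algebras when the weight is bounded and the derivation is diagonal. We remove both hypotheses and give a formula for the bottom of the energy spectrum. For bounded weights we determine all self-adjoint generators, bounded or not, for which the associated representation of the trace class unitary group has positive energy. We also show that the reduction to minimal energy by a trace class perturbation fails for non-diagonal generators, and we prove a substitute.

## 1. Introduction

### 1.1 Setting

Let $J$ be an infinite set. Put $I=J$ in type $A$, $I=J\sqcup -J$ in types $C,D$, and $I=J\sqcup\{0\}\sqcup -J$ in type $B$. Let $\mathsf H=\ell^2(I)$, with standard basis $(e_i)$.

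In types $B,C,D$, let $\Theta$ be the antiunitary with $\Theta e_j=e_{-j}$ for $j\in J$, $\Theta e_0=e_0$, and $\Theta^2=\pm1$, with the minus sign in type $C$. An operator is *odd* if $\Theta X^*\Theta^{-1}=-X$. In type $A$, all conditions involving $\Theta$ are void. Put $\kappa=1$ in type $A$ and $\kappa=\frac12$ otherwise.

Let $\mathfrak g$ be the Lie algebra of odd matrices with finitely many nonzero entries. These are the infinite-dimensional locally finite split simple Lie algebras, except that we use $\mathfrak{gl}(J)$ in place of $\mathfrak{sl}(J)$. Let $W$ be the Weyl group, $\mathfrak k$ the skew-hermitian part of $\mathfrak g$, and $G=\exp\mathfrak k$.

Extend $\lambda\in\mathbb R^J$ to $I$ by $\lambda_{-j}=-\lambda_j$ and $\lambda_0=0$. Put
$$\Lambda=\operatorname{diag}(\lambda_i),\qquad \lambda(X)=\kappa\operatorname{tr}(\Lambda X),\qquad P_s=1_{(s,\infty)}(\Lambda),\qquad \mathcal T=(\inf_i\lambda_i,\sup_i\lambda_i).$$
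For integral $\lambda$, let $(\rho,V^\lambda)$ be the unitary highest weight module [N1]. It is generated by a unit vector $\Omega$ satisfying
$$\rho(X)\Omega=\lambda(X)\Omega\quad\text{whenever $X$ preserves every }\operatorname{ran}P_s. \tag{1}$$

For any odd hermitian $I\times I$ matrix $A$, define
$$E(\lambda,A)=\sup_{g\in G}\ \kappa\operatorname{tr}\big(A(\Lambda-g\Lambda g^*)\big)\in[0,\infty].$$
For integral $\lambda$, Lemma 1 shows that $-E(\lambda,A)$ is the infimum of the energy associated with $i[A,\cdot]$ on $V^\lambda$, normalised to vanish on $\Omega$. Thus the *positive energy condition* is $E(\lambda,A)<\infty$.

A character $\chi$ with $\chi(\epsilon_j)=d_j$ corresponds to the odd matrix $A=\operatorname{diag}(d_i)$. In that case Kostant's convexity theorem gives, for every real $\lambda$,
$$E(\lambda,A)=-\inf\chi(W\lambda-\lambda).$$

### 1.2 Previous results

Marquis and Neeb [MN1, Theorem 1] proved the following for $\lambda$ taking finitely many values and $A$ diagonal: $E<\infty$ if and only if $\chi=\chi_{\min}+\chi_{\rm sum}$, where $\inf\chi_{\min}(W\lambda-\lambda)=0$ and $\sum_j|\chi_{\rm sum}(\epsilon_j)|<\infty$. Consequently, a trace class perturbation of $A$ makes $\Omega$ a ground state [MN1, Corollary 2]. They leave open the non-diagonal case, in particular the positivity cone in the restricted unitary Lie algebra.

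The minimal energy characters are described in [HN, MN1]. The affine analogue, again for diagonal derivations, is proved in [MN2].

For bounded weights, Neeb and Russo [NR], building on [N2], determine the one-parameter groups for which the representation is *covariant*. They also reduce covariance questions to diagonalisable generators by Hilbert–Schmidt perturbation. Such perturbations do not preserve positive energy, as the theorem of [MN1] already shows. To my knowledge, no characterisation of positive energy was available for unbounded weights or for general non-diagonal generators.

### 1.3 Results

Write $x_\pm=\max(\pm x,0)$ and $P^\perp=1-P$. For $s\in\mathcal T$ put
$$\varphi(s)=\inf\big\{\operatorname{tr}(P_sB^+)+\operatorname{tr}(P_s^\perp B^-):\ \mu\in\mathbb R,\ B^\pm\ge0,\ A-\mu=B^+-B^-\big\},$$
where $B^\pm$ are positive semidefinite matrices and $\inf\emptyset=\infty$. Put
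$$\Phi(\lambda,A)=\kappa\int_{\mathcal T}\varphi(s)\,ds.$$
For integral $\lambda$ this integral is a sum.

**Theorem A.** *Let $\lambda\in\mathbb R^J$ be arbitrary, and let $A$ be any odd hermitian matrix.*

1. *$E(\lambda,A)<\infty$ if and only if $\Phi(\lambda,A)<\infty$. Moreover $E\le\Phi$, with equality except possibly in type $D$ when all $\lambda_j\neq0$.*
2. *If $A$ is essentially self-adjoint on $\operatorname{span}(e_i)$, for instance bounded or diagonal, then*
$$\varphi(s)=\min_{\mu\in\mathbb R}\Big[\operatorname{tr}\big(P_s(A-\mu)_+\big)+\operatorname{tr}\big(P_s^\perp(A-\mu)_-\big)\Big]. \tag{2}$$
3. *If $\Phi<\infty$, there is a non-increasing function $\mu:\mathcal T\to\mathbb R$ such that $\mu(s)$ depends only on $P_s$ and is a minimiser whenever $\varphi(s)<\infty$.*

For example, in type $A$, for every $\lambda\in\mathbb Z^J$ and every $\chi$,
$$-\inf\chi(W\lambda-\lambda)=\sum_{\substack{n\in\mathbb Z\\ \inf\lambda\le n<\sup\lambda}}\ \min_{\mu\in\mathbb R}\Big[\sum_{\lambda_j>n}(d_j-\mu)_++\sum_{\lambda_j\le n}(\mu-d_j)_+\Big].$$
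In the exceptional type $D$ case the criterion is still complete, but we compute the exact value of $E$ only for diagonal $A$ (Remark 2).

The next result contains the theorem of [MN1] and shows which half of it survives for unbounded weights.

**Corollary B.** *Suppose that distinct eigenvalues of $\Lambda$ differ by at least $\delta>0$. This holds with $\delta=\frac12$ for every integral $\lambda$. If $\inf\chi(W\lambda-\lambda)>-\infty$, then $\chi=\chi_{\min}+\chi_{\rm sum}$, where $\chi_{\min}$ has minimal energy and*
$$\sum_{j\in J}|\chi_{\rm sum}(\epsilon_j)|\le\Phi/\delta.$$
*Conversely, all sums of a minimal energy character and a summable character have positive energy if and only if $\lambda$ is bounded.*

Now let $\lambda$ be bounded and integral. For $p=1,2$, let $\mathfrak g_p$ be the odd operators of Schatten class $p$, and $\mathfrak k_p$ the skew-hermitian ones among them. Thus $\mathfrak k_1$ is the Lie algebra of the trace class unitary group of a real, complex or quaternionic Hilbert space. The representation $\rho$ extends to a bounded representation of $\mathfrak g_1$ on the completion $\mathcal H$ of $V^\lambda$.

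Let $A$ be any odd self-adjoint operator on $\mathsf H$, and put $\alpha_t=\operatorname{Ad}e^{itA}$. The vectors $e_i$ need not lie in $\operatorname{dom}A$. We say that $(\lambda,A)$ has *positive energy* if there is a self-adjoint $H\ge0$ on $\mathcal H$ with
$$e^{itH}\rho(X)e^{-itH}=\rho(\alpha_tX)\qquad(X\in\mathfrak g_1,\ t\in\mathbb R). \tag{3}$$
Since $\rho$ is irreducible, $H$ is unique up to a constant. We normalise it by $\inf\operatorname{spec}H=0$.

**Theorem C.** *Let $f(x)=\min(x_+,1)$. The pair $(\lambda,A)$ has positive energy if and only if, for each of the finitely many projections $P_s$ with $s\in\mathcal T$, there is $\mu\in\mathbb R$ such that*
$$\operatorname{tr}\big(P_sf(A-\mu)\big)+\operatorname{tr}\big(P_s^\perp f(\mu-A)\big)<\infty. \tag{4}$$
*In that case, if $\Lambda$ preserves $\operatorname{dom}A$, then $\|H^{1/2}\Omega\|^2=E(\lambda,A)$ in $[0,\infty]$, where $E$ is computed on $\operatorname{dom}A$ as in §2.*

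In particular, for bounded $A$ of positive energy, the Hamiltonian with expectation $z$ in $\Omega$ is non-negative exactly when $z\ge E(\lambda,A)$. Together with Theorem A, this determines the positivity cone in the restricted unitary Lie algebra asked for in [MN1].

**Theorem D.**

1. *If $(\lambda,A)$ has positive energy, there are $u\in\exp\mathfrak k_2$ and a hermitian $K\in\mathfrak g_2$ such that $A_0=u^*Au-K$ commutes with $\Lambda$ and has $\Omega$ as a ground state. The compressions of $K$ to the eigenspaces of $\Lambda$ can be taken to be trace class.*
2. *In type $A$ there are $\lambda\in\{0,1\}^J$ and a compact $A\ge0$ such that, for every hermitian trace class $K$, the pair $(\lambda,A+K)$ has positive energy but its Hamiltonian has no eigenvector.*

The finite-dimensional identity behind (2) is the familiar description of a Fermi sea by a chemical potential. Related relative energies appear in [FLLS]. Positive energy without a ground state is a known infrared phenomenon in quantum field theory [BHS, KS], and the example in Theorem D is in that spirit.

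## 2. Finite rank approximation

We prove Theorem A in slightly greater generality. Let $\mathcal D\subset\mathsf H$ be any dense $\Theta$-invariant subspace spanned by eigenvectors of $\Lambda$. Let $A$ be a hermitian form on $\mathcal D$ which is odd, meaning $A(\Theta v,\Theta v)=-A(v,v)$. The matrix case is $\mathcal D=\operatorname{span}(e_i)$.

Let $\mathcal F$ be the directed set of finite-dimensional subspaces of $\mathcal D$ invariant under $\Lambda$ and $\Theta$. For $F\in\mathcal F$, let $A_F$ be the compression of $A$ to $F$, extended by zero when necessary. The odd operators on $F$ form a Lie algebra $\mathfrak g_F$, equal to $\mathfrak{gl}(F)$, $\mathfrak{so}(F)$ or $\mathfrak{sp}(F)$. Let $\mathfrak k_F$ be its skew-hermitian part and $G_F=\exp\mathfrak k_F$. Put
$$E_F=\max_{g\in G_F}\kappa\operatorname{tr}\big(A_F(\Lambda-g\Lambda g^*)\big),\qquad E=\sup_FE_F.$$
The numbers $E_F$ increase with $F$, because $\Lambda-g\Lambda g^*$ is supported on $F$ for $g\in G_F$.

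For a positive form $B$ on $\mathcal D$ and a spectral projection $P$ of $\Lambda$, put $\operatorname{tr}(PB)=\sup_F\operatorname{tr}(PB_F)$. For a matrix, this is the sum of the relevant diagonal entries. For the form of a positive self-adjoint operator, it equals $\sup_R\|\min(B,R)^{1/2}P\|_2^2$, which does not depend on $\mathcal D$. We define $\varphi$ and $\Phi$ using positive forms on $\mathcal D$.

Fix an ultrafilter $\mathcal U$ on $\mathcal F$ containing all sets $\{F:F\supset F_0\}$. We use two standard facts.

**(F1)** Suppose that $A$ is essentially self-adjoint on $\mathcal D$ and $\mu_F\to\mu$ along $\mathcal U$. Then $(A_F-\mu_F)v\to(A-\mu)v$ for $v\in\mathcal D$. This implies strong resolvent convergence, so $h(A_F-\mu_F)\to h(A-\mu)$ strongly for every bounded continuous $h$.

**(F2)** A unitary $\mathfrak g_F$-module $V_F=U(\mathfrak g_F)\Omega$, with $\Omega$ satisfying (1), is finite-dimensional and irreducible. For hermitian $X\in\mathfrak g_F$, the least eigenvalue of $\rho(X)$ on $V_F$ is $\min_{g\in G_F}\lambda(g^*Xg)$. Indeed, $\lambda(g^*Xg)$ is the expectation of $\rho(X)$ in a translate of $\Omega$. After conjugating $X$ into the Cartan subalgebra, the least eigenvalue is attained on an extremal weight vector, which is such a translate.

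**Lemma 1.** *Let $\lambda$ be integral and $A$ an odd hermitian matrix. For $v,w\in V^\lambda$, the number*
$$q_A(v,w)=\langle v,(\rho(A_F)-\lambda(A_F))w\rangle$$
*is the same for all sufficiently large coordinate subspaces $F$, and $\inf_{\|v\|=1}q_A(v,v)=-E(\lambda,A)$.*

*If $A$ has finite rows and $H$ is a hermitian operator on $V^\lambda$ with $[H,\rho(X)]=\rho([A,X])$ for $X\in\mathfrak g$, then the form of $H$ is $q_A$ plus a multiple of the inner product.*

*Proof.* Let $v,w\in V_F$ and $F\subset F'$, with $e_0\in F$ in type $B$. All weights of $V_F$ agree with $\lambda$ in the coordinates outside $F$. The matrix $A_{F'}-A_F$ is the sum of a diagonal matrix supported outside $F$ and of root vectors whose roots have a nonzero coordinate outside $F$. It therefore contributes nothing to $q_A(v,w)$.

Coordinate subspaces are cofinal in $\mathcal F$, so (F2) gives the infimum.

If $A$ has finite rows, then $[A_F,X]=[A,X]$ for large $F$. Hence $\langle v,Hw\rangle-q_A(v,w)$ is a contravariant form. On a highest weight module, such a form is unique up to a scalar. ∎

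## 3. Proof of Theorem A

For a hermitian operator $L$ preserving $F$, put
$$e_F(L)=\max_{g\in U(F)}\operatorname{tr}\big(A_F(L-gLg^*)\big)\ge0.$$
For $L=\Lambda$ or $L=P_s$ this increases with $F$, and we put $e(L)=\sup_Fe_F(L)$.

**Step 1: $e(\Lambda)=\int_{\mathcal T}e(P_s)\,ds$.**

For $g\in U(F)$ we have
$$\Lambda-g\Lambda g^*=\int_{\mathcal T}(P_s-gP_sg^*)\,ds.$$
By Ky Fan's principle, the minimum of $\operatorname{tr}(A_FQ)$ over projections $Q$ of rank $k$ on $F$ is the sum of the $k$ smallest eigenvalues of $A_F$. Choose $g$ taking an eigenbasis of $\Lambda|_F$, in decreasing order, to an eigenbasis of $A_F$, in increasing order. This $g$ is optimal for all $P_s$ simultaneously. Hence
$$e_F(\Lambda)=\int_{\mathcal T}e_F(P_s)\,ds.$$

The set $\mathcal F$ may be uncountable, so passing to the supremum needs an argument. Each function $s\mapsto e_F(P_s)$ is a right-continuous step function. Any union of intervals $[a,b)$ is the union of countably many of them. Applying this to the sets $\{s:e(P_s)>q\}$ with $q\in\mathbb Q$, we find countably many $F$ giving the same pointwise supremum. By directedness we may take them to form an increasing sequence. Monotone convergence now gives measurability and $e(\Lambda)\ge\int e(P_s)\,ds$. The reverse inequality is immediate.

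**Step 2: $e(P_s)=\varphi(s)$.**

Write $P=P_s$. Suppose that $A-\mu=B^+-B^-$ with $B^\pm\ge0$. For $Q=gPg^*$ with $g\in U(F)$, taking traces on $F$ gives
$$\operatorname{tr}A_F(P-Q)=\operatorname{tr}B_F^+(P-Q)+\operatorname{tr}B_F^-(P^\perp-Q^\perp)\le\operatorname{tr}(PB^+)+\operatorname{tr}(P^\perp B^-).$$
Thus $e(P)\le\varphi(s)$.

For the converse, take $F$ large enough that $k=\operatorname{rank}P|_F$ satisfies $0<k<\dim F$. Let $\mu_F(s)$ be the $k$-th smallest eigenvalue of $A_F$, and put $B_F^\pm=(A_F-\mu_F(s))_\pm$ on $F$. Ky Fan's principle gives
$$e_F(P)=\operatorname{tr}_F\big(P(A_F-\mu_F(s))\big)+\operatorname{tr}B_F^-=\operatorname{tr}(PB_F^+)+\operatorname{tr}(P^\perp B_F^-). \tag{5}$$
Define $\mu(s)=\lim_{\mathcal U}\mu_F(s)\in[-\infty,\infty]$. This is non-increasing in $s$ and depends only on $P_s$.

Suppose that $e(P)<\infty$. For unit vectors $v\in P\mathcal D$ and $w\in P^\perp\mathcal D$, and for large $F$, equation (5) bounds $B_F^+(v,v)$ and $B_F^-(w,w)$ by $e(P)$. Hence
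$$A(v,v)-e(P)\le\mu_F(s)\le A(w,w)+e(P),$$
so $\mu(s)$ is finite. Since $B_F^+-B_F^-=A_F-\mu_F(s)$, the numbers $B_F^-(v,v)$ and $B_F^+(w,w)$ are also bounded.

By Cauchy–Schwarz, the pointwise limits $B^\pm=\lim_{\mathcal U}B_F^\pm$ therefore exist on $\mathcal D\times\mathcal D$. They are positive forms with $B^+-B^-=A-\mu(s)$. Passing to the limit in finite partial sums of (5) gives
$$\operatorname{tr}(PB^+)+\operatorname{tr}(P^\perp B^-)\le e(P).$$
So $\varphi(s)=e(P)$, and $\mu(s)$ is a minimiser.

Now let $A$ be essentially self-adjoint on $\mathcal D$. Applying (F1) to $h(x)=\min(x_\pm,R)$ and letting $R\to\infty$ gives $(A-\mu(s))_\pm\le B^\pm$ as forms on $\mathcal D$. The forms $(A-\mu)_\pm$ are themselves admissible for every $\mu$. This proves (2).

If $\Phi<\infty$, then $\mu(s)$ is finite almost everywhere. Being monotone, it is finite on the whole open interval $\mathcal T$. This proves part 3.

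**Step 3: comparison of $E$ with $\Phi=\kappa e(\Lambda)$.**

Clearly $E_F\le\kappa e_F(\Lambda)$, with equality in type $A$. In the other types, write the eigenvalues of $\Lambda|_F$ and $A_F$ as $\pm l_k$ and $\pm a_k$, where
$$l_1\ge\dots\ge l_n\ge0,\qquad a_1\ge\dots\ge a_n\ge0.$$
There is one extra zero when $\dim F$ is odd. By the choice of $g$ in Step 1,
$$\kappa e_F(\Lambda)=\lambda(A_F)+\sum_kl_ka_k. \tag{6}$$

Conjugate $A_F$ by $G_F$ into a Cartan subalgebra containing $\Lambda|_F$. A signed permutation then attains (6). So $E_F=\kappa e_F(\Lambda)$ unless $\mathfrak g_F=\mathfrak{so}(2n)$. In that case an even signed permutation achieves all the required signs except possibly the last, and
$$E_F\ge\kappa e_F(\Lambda)-2l_na_n. \tag{7}$$
If $\ker\Lambda\ne0$, then $l_n=0$ for all large $F$ of even dimension. Hence $E=\Phi$, except possibly in type $D$ with $\ker\Lambda=0$.

In this last case, fix orthonormal vectors $v_1,v_2,v_3\in P_0\mathcal D$ and some $F_0\in\mathcal F$ containing them. For $F\supset F_0$, extend them to an orthonormal basis $v_1,\dots,v_n$ of $P_0F$, and put $x_k=A(v_k,v_k)$. Formula (6), applied to $\Lambda-l_n\operatorname{sign}\Lambda$, yields a non-negative number. Subtracting it from (6) gives
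$$\kappa e_F(\Lambda)\ge l_n\sum_k(x_k+a_k).$$
By Ky Fan's principle, $\sum_{k>3}x_k\ge-(a_1+\dots+a_{n-3})$. Therefore
$$\kappa e_F(\Lambda)\ge l_n(x_1+x_2+x_3+3a_n)\ge3l_na_n-C.$$
Here $C$ is independent of $F$, since $l_n$ decreases as $F$ grows. With (7), this gives $\Phi\le3E+2C$. ∎

**Remark 2.** In type $D$ with $A$ diagonal, let $N=\#\{j\in J:\lambda_jd_j>0\}$. Then
$$E=\Phi-2\inf_j|\lambda_j|\,\inf_j|d_j|$$
if $N$ is finite and odd, and $E=\Phi$ otherwise.

Indeed, on a coordinate subspace with $l_na_n\neq0$, the Weyl group preserves the parity of the number of positive products. So (7) is an equality when that parity is odd, and $E_F=\kappa e_F(\Lambda)$ when it is even. Now let $F$ grow. If $N=\infty$ and $\Phi<\infty$, sign changes show that $\sum_j(\lambda_jd_j)_+<\infty$, so $l_na_n\to0$.

## 4. Proof of Corollary B

Take $\mu$ from Theorem A. Put $\mu(s)=+\infty$ for $s<\inf\lambda_i$ and $\mu(s)=-\infty$ for $s>\sup\lambda_i$. For $i\in I$, let $c_i$ be the point of
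$$[\mu(\lambda_i+\delta/2),\ \mu(\lambda_i-\delta/2)]$$
nearest to $d_i$. Since $\mu$ is non-increasing,
$$\lambda_i<\lambda_k\ \Longrightarrow\ c_i\ge c_k. \tag{8}$$
The function $\mu$ is constant on $(\lambda_i-\delta,\lambda_i)$ and on $(\lambda_i,\lambda_i+\delta)$. Hence
$$\delta|d_i-c_i|\le\int_{s\in\mathcal T,\ s<\lambda_i}(d_i-\mu(s))_+\,ds+\int_{s\in\mathcal T,\ s>\lambda_i}(\mu(s)-d_i)_+\,ds.$$
Summing over finite sets of indices and using (2), we get $\kappa\delta\sum_{i\in I}|d_i-c_i|\le\Phi$.

In types $B,C,D$, replace $c_i$ by $(c_i-c_{-i})/2$. This preserves (8), makes $c$ odd, and does not increase its $\ell^1$ distance to $d$. In all types we now have $\sum_{j\in J}|d_j-c_j|\le\Phi/\delta$. By (8) and the rearrangement inequality, $c$ defines a minimal energy character.

If $\lambda$ is bounded, then
$$|\chi_{\rm sum}(w\lambda-\lambda)|\le2\sup_j|\lambda_j|\sum_j|\chi_{\rm sum}(\epsilon_j)|,$$
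which gives the converse. If $\lambda$ is unbounded, fix $j$ and take $d_j=\pm1$, with all other coordinates zero. The transposition of $j$ and $k$ gives the value $\pm(\lambda_k-\lambda_j)$. For one choice of sign this is unbounded below, although $\chi$ is summable. ∎

## 5. Coherent vectors

From now on $\lambda$ is bounded and integral. By (F2), $\|\rho(X)\|\le\|\Lambda\|\,\|X\|_1$ for hermitian $X\in\mathfrak g$. So $\rho$ extends to $\mathfrak g_1$, and (1) extends by compressing $X$ to coordinate subspaces. The representation on $\mathcal H$ is irreducible, because its $\lambda$-weight space is $\mathbb C\Omega$ and $\Omega$ is cyclic.

Let $\mathcal O$ be the set of operators $u\Lambda u^*$, with $u$ a unitary commuting with $\Theta$. For $\Lambda'\in\mathcal O$, put $\lambda'(X)=\kappa\operatorname{tr}(\Lambda'X)$. Call a unit vector $\xi\in\mathcal H$ a *$\Lambda'$-vector* if it satisfies (1) on $\mathfrak g_1$ with $\Lambda'$ in place of $\Lambda$. On rays we use the complete metric $d(\xi,\eta)=\min_{|z|=1}\|\xi-z\eta\|$.

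The next lemma is a quantitative version of the covariance results of [N2, NR].

**Lemma 3.** *Let $c=(2\|\Lambda\|)^{1/2}$, and let $\xi$ be a $\Lambda'$-vector, where $\Lambda'=u\Lambda u^*\in\mathcal O$.*

1. *The vector $\xi$ is unique up to a phase, and there is an equivalence $\rho\cong\rho\circ\operatorname{Ad}u$ taking $\Omega$ to $\xi$.*
2. *If $\eta$ is a $\Lambda''$-vector and $\gamma=|\langle\xi,\eta\rangle|>0$, then $\gamma\|\Lambda'-\Lambda''\|_2\le4c\sqrt{1-\gamma^2}$.*
3. *For every $Z\in\mathfrak k_2$ there is an $e^Z\Lambda'e^{-Z}$-vector $\eta$ with $d(\xi,\eta)\le c\|Z\|_2$.*

*Proof.* The operator $\operatorname{ad}\Lambda'$ is diagonalisable on $\mathfrak g_1$, with finitely many eigenvalues. For $X\in\mathfrak g_1$, let $Y$ be the sum of its components with negative eigenvalue. Then
$$(\rho(X)-\lambda'(X))\xi=\rho(Y)\xi,\qquad\rho(Y^*)\xi=0.$$
It follows that $\langle\xi,\rho(X)\xi\rangle=\lambda'(X)$ and
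$$\|(\rho(X)-\lambda'(X))\xi\|^2=\lambda'([Y^*,Y])\le c^2\|X\|_2^2. \tag{9}$$

(1) By the Poincaré–Birkhoff–Witt theorem, the defining relations of a $\Lambda'$-vector determine its state on $U(\mathfrak g_1)$. Both assertions follow from this and irreducibility.

(2) For hermitian $X\in\mathfrak g$,
$$(\lambda''(X)-\lambda'(X))\langle\xi,\eta\rangle=\langle(\rho(X)-\lambda'(X))\xi,\eta\rangle-\langle\xi,(\rho(X)-\lambda''(X))\eta\rangle.$$
The two centred vectors are orthogonal to $\xi$ and $\eta$ respectively. By (9), the right side has modulus at most $2c\|X\|_2\sqrt{1-\gamma^2}$. Now let $X$ run through the coordinate compressions of $\Lambda''-\Lambda'$.

(3) Choose $Z_n\in\mathfrak k$ with $Z_0=0$ and $\|Z_n-Z\|_2\to0$. Then $\eta_n=e^{\rho(Z_n)}\xi$ is an $e^{Z_n}\Lambda'e^{-Z_n}$-vector. Along the segment $Z(s)=Z_n+s(Z_m-Z_n)$,
$$\frac d{ds}e^{\rho(Z(s))}\xi=e^{\rho(Z(s))}\rho(Y_s)\xi,\qquad Y_s=\int_0^1e^{-rZ(s)}(Z_m-Z_n)e^{rZ(s)}\,dr.$$
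By (9), the component of this velocity orthogonal to $e^{\rho(Z(s))}\xi$ has norm at most $c\|Z_m-Z_n\|_2$. The other component can be removed by a change of phase. Hence
$$d(\eta_n,\eta_m)\le c\|Z_m-Z_n\|_2.$$
After adjusting phases, $\eta_n$ converges to a unit vector $\eta$ with $d(\xi,\eta)\le c\|Z\|_2$.

If $X\in\mathfrak g_1$ preserves the subspaces $\operatorname{ran}1_{(s,\infty)}(\Lambda')$, then $\rho(e^{Z_n}Xe^{-Z_n})\eta_n=\lambda'(X)\eta_n$. Passing to the limit shows that $\eta$ is an $e^Z\Lambda'e^{-Z}$-vector. ∎

Suppose that $\Gamma$ is an odd hermitian operator whose spectrum lies within $\frac18$ of $\operatorname{spec}\Lambda$. Define $r(\Gamma)$ by functional calculus, rounding to the nearest point of $\operatorname{spec}\Lambda$.

**Lemma 4.** *There are $\varepsilon,C>0$, depending only on $\operatorname{spec}\Lambda$, with the following properties.*

1. *For all $\Gamma,\Gamma'$ as above, $\|r(\Gamma)-r(\Gamma')\|_2\le C\|\Gamma-\Gamma'\|_2$.*
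2. *If $\Lambda'\in\mathcal O$ and $\Gamma$ is odd hermitian with $\|\Gamma-\Lambda'\|_2<\varepsilon$, then $r(\Gamma)=e^Z\Lambda'e^{-Z}$ for some $Z\in\mathfrak k_2$ with $\|Z\|_2\le C\|\Gamma-\Lambda'\|_2$.*

*Proof.* For $m\in\operatorname{spec}\Lambda$, let $R_m(\Gamma)$ be the Riesz projection for the circle of radius $\frac14$ about $m$. By the resolvent identity, it is Lipschitz in $\Gamma$ for the Hilbert–Schmidt norm. This proves (1).

For (2), put $S=\sum_mR_m(\Gamma)R_m(\Lambda')$. Then $\|S-1\|_2=O(\|\Gamma-\Lambda'\|_2)$, the operator $S$ commutes with $\Theta$, and $r(\Gamma)S=S\Lambda'$. Thus $S^*S$ commutes with $\Lambda'$. For small $\varepsilon$ we may take $Z=\log\big(S(S^*S)^{-1/2}\big)$. ∎

By Lemma 3, replacing $\Lambda$ by $e^Z\Lambda e^{-Z}$ with $Z\in\mathfrak k_2$, and $\Omega$ by the corresponding vector, describes the same representation in a different basis. This replacement also preserves (4), with the same $\mu$. Indeed, it changes $P_s$ by a Hilbert–Schmidt operator, and $\operatorname{tr}(Ph(A))=\|h(A)^{1/2}P\|_2^2$ for bounded $h\ge0$.

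## 6. Proof of Theorem C

We use the Borchers–Arveson theorem [BR, Theorem 3.2.46] in the following form. Suppose that a strongly continuous unitary one-parameter group, with generator bounded below, normalises a von Neumann algebra $\mathcal M$. Then the same automorphisms are implemented by a strongly continuous unitary one-parameter group in $\mathcal M$ with non-negative generator.

**Proposition 5.** *Suppose that $\Lambda$ preserves $\operatorname{dom}A$, and compute $E=E(\lambda,A)$ with $\mathcal D=\operatorname{dom}A$. Then $E<\infty$ if and only if $(\lambda,A)$ has positive energy and $\Omega\in\operatorname{dom}H^{1/2}$. In that case $\|H^{1/2}\Omega\|^2=E$.*

*Proof.* The spectral projections of $\Lambda$ are polynomials in $\Lambda$, so $\mathcal D$ is as in §2.

*The inequality $E\le\|H^{1/2}\Omega\|^2$.* Suppose that $H\ge0$ satisfies (3) and $\Omega\in\operatorname{dom}H^{1/2}$. Let $X\in\mathfrak k_F$, $g=e^X$ and $B=e^{\rho(X)}$. Since $F\subset\operatorname{dom}A$, the map $t\mapsto\alpha_tX$ is differentiable in trace norm. Hence $e^{itH}Be^{-itH}=e^{\rho(\alpha_tX)}$ is differentiable in norm, and Duhamel's formula gives
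$$B^*\frac d{dt}\Big|_{t=0}e^{\rho(\alpha_tX)}=i\rho\Big(\int_0^1e^{-rX}[A,X]e^{rX}\,dr\Big)=i\rho(g^*Ag-A).$$
Here $g^*Ag-A$ extends to an operator of finite rank. Differentiating $B^*e^{itH}B$ on $\operatorname{dom}H$ now yields
$$B^*HB=H+\rho(g^*Ag-A).$$
The domains agree because both sides are self-adjoint. Evaluating this non-negative form at $\Omega$ gives $\lambda(A-g^*Ag)\le\|H^{1/2}\Omega\|^2$. Take the supremum over $g$ and $F$.

*Construction of $H$ when $E<\infty$.* Put $H_F=\rho(A_F)-\lambda(A_F)$. By (F2), $H_F\ge-E$ on the invariant subspace $V_F=U(\mathfrak g_F)\Omega$.

Form the Hilbert space ultrapower of $\mathcal H$ along $\mathcal U$, and identify $\mathcal H$ with the constant families. Let $\tilde\rho$ be the termwise action of $\mathfrak g_1$, and put $\tilde U_t=(e^{itH_F})_F$. By (F1), $e^{itA_F}Xe^{-itA_F}\to\alpha_tX$ in trace norm for $X\in\mathfrak g_1$. Hence
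$$\tilde U_t\tilde\rho(X)\tilde U_t^*=\tilde\rho(\alpha_tX).$$
Let $\mathcal K$ be the closed span of the spaces $\tilde U_t\mathcal H$. It is invariant under $\tilde U$ and $\tilde\rho$.

The vectors $v=e^{\rho(X)}\Omega$, with $X\in\bigcup_F\mathfrak k_F$, span $\bigcup_FV_F$. This is dense in $\mathcal H$, because $\bigcup_F\mathfrak g_F$ is dense in $\mathfrak g_1$. For such a $v$ and large $F$, the spectral measure $\nu_F$ of $H_F$ in $v$ is supported in $[-E,\infty)$. Its mean is $\lambda(e^{-X}Ae^X-A)$, independently of $F$.

By Markov's inequality these measures are tight. They therefore converge weakly along $\mathcal U$ to a probability measure $\nu$ on $[-E,\infty)$, whose mean is at most their common mean. Moreover,
$$\langle v,\tilde U_tv\rangle=\int e^{itx}\,d\nu(x).$$
It follows that $\tilde U$ is strongly continuous on $\mathcal K$, that its generator $\tilde H$ satisfies $\tilde H\ge-E$, and that the mean of $\tilde H$ in $\Omega$ is at most $0$.

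Apply the Borchers–Arveson theorem to $\mathcal M=\tilde\rho(\mathfrak g_1)''$ on $\mathcal K$. We obtain $\tilde U_t=U_tU'_t$, with strongly continuous groups $U_t\in\mathcal M$ and $U'_t\in\mathcal M'$, where $U$ has non-negative generator. The equivalent irreducible subspaces $U'_t\mathcal H=\tilde U_t\mathcal H$ span a dense subspace of $\mathcal K$. So $\tilde\rho|_{\mathcal K}$ is a multiple of $\rho$, and we can write
$$\mathcal K=\mathcal H\otimes\mathcal K_0,\qquad\tilde U_t=e^{itH}\otimes e^{itL},$$
with the original copy of $\mathcal H$ equal to $\mathcal H\otimes\eta$ for a unit vector $\eta$.

The operator $H$ satisfies (3) and is bounded below. Move a constant from $H$ to $L$ so that $\inf\operatorname{spec}H=0$. Then $L\ge-E$. Taking means in $\Omega\otimes\eta$ gives $\|H^{1/2}\Omega\|^2-E\le0$. ∎

Proposition 5 gives the last assertion of Theorem C. It remains to prove the criterion (4) without any domain hypothesis. If $\Lambda$ is scalar, then $\dim\mathcal H=1$ and there is nothing to prove. Otherwise, let $m_1<\dots<m_p$ be the eigenvalues of $\Lambda$.

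**Necessity.** Let $H\ge0$ satisfy (3). Then $e^{itH}\Omega$ is an $\alpha_t\Lambda$-vector. By Lemma 3(2), $\|\alpha_t\Lambda-\Lambda\|_2\to0$ as $t\to0$. For small $\tau>0$, the average
$$\Gamma=\frac1\tau\int_0^\tau\alpha_t\Lambda\,dt$$
therefore satisfies $\|\Gamma-\Lambda\|_2<\varepsilon$. Also,
$$\alpha_t\Gamma-\Gamma=\frac1\tau\int_0^t\alpha_s(\alpha_\tau\Lambda-\Lambda)\,ds$$
has Hilbert–Schmidt norm $O(|t|)$. By Lemma 4, $\Lambda'=r(\Gamma)$ is conjugate to $\Lambda$ by an element of $\exp\mathfrak k_2$, and
$$\|\alpha_t\Lambda'-\Lambda'\|_2=O(|t|). \tag{10}$$
For $v\in\operatorname{dom}A$, equation (10) gives $\|(e^{itA}-1)\Lambda'v\|=O(|t|)$. So $\Lambda'$ preserves $\operatorname{dom}A$.

Let $\xi$ be a $\Lambda'$-vector. Then $e^{itH}\xi$ is an $\alpha_t\Lambda'$-vector. By (10), Lemma 4(2), and parts 1 and 3 of Lemma 3, we have $d(\xi,e^{itH}\xi)=O(|t|)$. If $\nu$ is the spectral measure of $H$ in $\xi$, this gives
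$$\iint\big(1-\cos t(x-y)\big)\,d\nu(x)\,d\nu(y)=1-|\langle\xi,e^{itH}\xi\rangle|^2=O(t^2).$$
By Fatou's lemma, $\nu$ has a finite second moment. Thus $\xi\in\operatorname{dom}H$.

Proposition 5, applied to $\Lambda'$, now gives $E(\lambda',A)<\infty$. By Theorem A, the step function (2) associated with $\Lambda'$ has finite integral, so it is finite throughout $\mathcal T$. This gives (4) for $\Lambda'$, and hence for $\Lambda$. The numbers $\mu$ can be chosen non-increasing in $s$.

**Sufficiency.** Assume (4). For $R>0$, let $Q_-,Q_0,Q_+$ be the spectral projections of $A$ for $(-\infty,-R)$, $[-R,R]$ and $(R,\infty)$. Condition (4), for $s$ just above $m_1$ and for $s$ just below $m_p$, gives by dominated convergence
$$\|(\Lambda-m_1)Q_+\|_2\to0,\qquad\|(\Lambda-m_p)Q_-\|_2\to0\qquad(R\to\infty).$$
The operator $\Gamma=m_1Q_++Q_0\Lambda Q_0+m_pQ_-$ is odd and hermitian, and
$$\Lambda-\Gamma=(\Lambda-m_1)Q_++(\Lambda-m_p)Q_-+Q_+(\Lambda-m_1)Q_0+Q_-(\Lambda-m_p)Q_0.$$
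For large $R$, Lemma 4 therefore shows that $\Lambda'=r(\Gamma)$ is conjugate to $\Lambda$ by an element of $\exp\mathfrak k_2$. By construction,
$$\Lambda'Q_+=m_1Q_+,\qquad\Lambda'Q_-=m_pQ_-,\qquad[\Lambda',Q_0]=0. \tag{11}$$
Thus $\Lambda'$ preserves $\operatorname{dom}A$. Its spectral projections satisfy $P'_sQ_+=0$ and $(P'_s)^\perp Q_-=0$ for $s\in\mathcal T$.

On $(-\infty,R]$, the function $(x-\mu)_+$ is at most a constant times $f(x-\mu)$. Likewise, on $[-R,\infty)$, the function $(x-\mu)_-$ is at most a constant times $f(\mu-x)$. So (4) for $\Lambda'$ implies
$$\operatorname{tr}\big(P'_s(A-\mu)_+\big)+\operatorname{tr}\big((P'_s)^\perp(A-\mu)_-\big)<\infty. \tag{12}$$
Theorem A gives $E(\lambda',A)<\infty$, and Proposition 5 gives positive energy. ∎

## 7. Proof of Theorem D

**Part 1.** The case of scalar $\Lambda$ is trivial. Otherwise, write $\Pi_k=P_s$ for $m_k<s<m_{k+1}$. By the necessity proof, there are $\mu_1\ge\dots\ge\mu_{p-1}$ such that $\mu_k$ satisfies (4) for $\Pi_k$.

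For each $k$, the numbers satisfying (4) form an interval, since the two terms of (4) are monotone in $\mu$. In types $B,C,D$, conjugation by $\Theta$ shows that this interval also contains $-\mu_{p-k}$. By averaging, we may assume in those types that $\mu_{p-k}=-\mu_k$. Put $\mu_0=\infty$ and $\mu_p=-\infty$.

Choose $R>\max_{0<k<p}|\mu_k|$ large enough for the sufficiency proof. After conjugating $A$ by an element of $\exp\mathfrak k_2$, we may assume that (11) and (12) hold with $\Lambda'=\Lambda$. Put $A_0=A$ on $Q_\pm\mathsf H$.

On $Q_0\mathsf H$ the operator $A$ is bounded. By (12), the operators $\Pi_k(A-\mu_k)_+^{1/2}$ and $(A-\mu_k)_-^{1/2}\Pi_k^\perp$ are Hilbert–Schmidt there. Hence so is
$$\Pi_kA\Pi_k^\perp=\Pi_k(A-\mu_k)_+\Pi_k^\perp-\Pi_k(A-\mu_k)_-\Pi_k^\perp.$$
Thus all off-diagonal blocks of $A$ with respect to $\Lambda$ are Hilbert–Schmidt.

Let $A_k$ be the compression of $A$ to the $m_k$-eigenspace of $\Lambda$ in $Q_0\mathsf H$. By (12), there are positive trace class operators $T_k,T'_k$ with
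$$\mu_k-T_k\le A_k\le\mu_{k-1}+T'_k,$$
where infinite bounds are omitted. Compressing to spectral subspaces of $A_k$ shows that $(A_k-\mu_k)_-$ and $(A_k-\mu_{k-1})_+$ are trace class.

Define $A_0$ on $Q_0\mathsf H$ to be block diagonal, with blocks $\max(\mu_k,\min(A_k,\mu_{k-1}))$. It is odd by the symmetry of the $\mu_k$, and $K=A-A_0$ has the required properties. On the whole $m_k$-eigenspace of $\Lambda$, the spectrum of $A_0$ lies in $[\mu_k,\mu_{k-1}]$. Hence (2) vanishes for $A_0$, and $E(\lambda,A_0)=0$. By Proposition 5, the corresponding Hamiltonian is non-negative and annihilates $\Omega$.

**Part 2.** Let $J=\mathbb N\times\{0,1\}$ and $\lambda_{(n,b)}=b$, so that $\Lambda$ is a projection. Put
$$a_n=n^{-2/5},\qquad v_n=a_ne_{(n,1)}+\sqrt{1-a_n^2}\,e_{(n,0)},\qquad A=\sum_na_n|v_n\rangle\langle v_n|.$$
Taking $\mu=0$ in (2) gives $E(\lambda,A)\le\sum_na_n^3<\infty$. For hermitian trace class $K$,
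$$E(\lambda,A+K)\le E(\lambda,A)+2\|K\|_1<\infty.$$
So $(\lambda,A+K)$ has positive energy by Proposition 5. Let $H$ be its Hamiltonian, and now write $\alpha_t=\operatorname{Ad}e^{it(A+K)}$.

Suppose that $H$ has a unit eigenvector $\psi$. Choose $X\in\mathfrak k$ such that $\xi=e^{\rho(X)}\Omega$ has $\gamma=|\langle\xi,\psi\rangle|>0$. Put $\Lambda'=e^X\Lambda e^{-X}$. The vectors $\xi_t=e^{itH}\xi$ are $\alpha_t\Lambda'$-vectors, and $|\langle\xi_t,\psi\rangle|=\gamma$ for all $t$. By Lemma 3(2) for small $t$ and the triangle inequality, $\alpha_t\Lambda'-\Lambda'$ is Hilbert–Schmidt for all $t$.

We claim that its Hilbert–Schmidt norm is bounded in $t$. Otherwise, for any $N$ we could choose $t_1,\dots,t_N$ with the operators $\alpha_{t_k}\Lambda'$ so far apart that Lemma 3(2) forces $|\langle\xi_{t_k},\xi_{t_l}\rangle|\le\gamma^2/2$ for $k\ne l$. For suitable phases $z_k$ we would then have
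$$N^2\gamma^2\le\Big\|\sum_kz_k\xi_{t_k}\Big\|^2\le N+\tfrac12N^2\gamma^2,$$
which is false for $N>2/\gamma^2$.

Thus $\alpha$ acts by isometries, with a bounded orbit, on the affine Hilbert space $\Lambda+\mathfrak g_2$. The circumcentre $\Lambda+Y$ of this orbit is fixed. Therefore $[A+K,\Lambda+Y]=0$, that is,
$$[A,\Lambda]=-[A,Y]-[K,\Lambda+Y].$$
Compress this identity to $\operatorname{span}(e_{(n,0)},e_{(n,1)})$, which reduces both $A$ and $\Lambda$. Let $y_n$ and $k_n$ be the norms of the compressions of $Y$ and $[K,\Lambda+Y]$. Then $(y_n)\in\ell^2$, $(k_n)\in\ell^1$, and
$$a_n^2\sqrt{1-a_n^2}\le2a_ny_n+k_n\le\tfrac12a_n^2+2y_n^2+k_n.$$
Since $a_n\to0$, this forces $\sum_na_n^2=\sum_nn^{-4/5}$ to converge, a contradiction. ∎
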